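# Skorokhod evolution equations with full-order noise have integrable solutions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lototsky and Rozovskii solved the equation $u'=Au+f+\sum_k M_ku\diamond\xi_k$, in which the $M_k$ may have the same order as $A$, in spaces of formal Wiener chaos series. We prove that for symmetric, sample-regular noise their solution is an integrable random variable, for every noise amplitude, every time horizon and all square-integrable anticipating data. The equation is well posed without loss in $L^2(w\,d\mathbb P)$, for an explicit weight satisfying $L^2(\mathbb P)\subset L^2(w\,d\mathbb P)\subset L^1(\mathbb P)$. We find the sharp integrability class and a pathwise formula, and we allow nonlinear drifts. For general operators we give an exact criterion for well-posedness without loss in the original chaos spaces.

## 1. Background

Let $(V,H,V')$ be a normal triple of real separable Hilbert spaces. Put
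$$\mathcal V=L^2(0,T;V),\quad \mathcal V'=L^2(0,T;V'),\quad \mathcal W=\{U\in\mathcal V:U'\in\mathcal V'\},\quad \mathcal X=\mathcal V\cap C([0,T];H).$$
Let $\xi=(\xi_k)$ be independent standard Gaussian variables that generate the $\sigma$-algebra. We study
$$u(t)=u^0+\int_0^t\Big(A(s)u(s)+f(s)+\sum_{k\ge1}M_k(s)u(s)\diamond\xi_k\Big)ds,\tag{1}$$
where $A(t),M_k(t):V\to V'$ and the sum is a Skorokhod integral.

The *chaos solution* of (1) is the formal series $\sum_\alpha u_\alpha\xi_\alpha$ in the normalized Hermite basis whose coefficients solve the triangular system
$$u_\alpha'=Au_\alpha+f_\alpha+\sum_k\sqrt{\alpha_k}\,M_ku_{\alpha-\varepsilon_k},\qquad u_\alpha(0)=u^0_\alpha.\tag{2}$$
For a positive sequence $\rho$, let $\mathcal L_\rho(X)$ be the Hilbert space of formal series with $\sum_\alpha\rho^{2\alpha}\|u_\alpha\|_X^2/|\alpha|!<\infty$. This is the space $(\mathcal L)_{Q,r}$ of [1], with $\rho_k=q_k^r$.

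The main theorem of Lototsky and Rozovskii [1] assumes:

- **(A)** The problem $U'=AU+g$, $U(0)=a$ has a unique solution $U=G_0a+Gg$, with $G_0:H\to\mathcal V$ and $G:\mathcal V'\to\mathcal V$ bounded.
- **(M)** The operator $B_k=GM_k$ is bounded on $\mathcal V$, with norm at most $C_k$.

It states that data in $\mathcal L_\rho$, with $\sum\rho_k^2<\infty$, give a solution in some other space $\mathcal L_{\rho^\circ}(\mathcal V)$.

The best related results known to me are the following.

- **Generalized solutions.** Full-order equations are treated further in [2, 3], with optimal or near-optimal chaos weights in many cases. Våge [4] and Levajković, Pilipović, Seleši and Žigić [5] give sufficient conditions for solvability within one Kondratiev space. These theorems produce stochastic distributions.
- **Solutions with moments below two.** Brzeźniak and Veraar [6] weaken the stochastic parabolicity condition in $L^p(\Omega)$, $1<p<2$, for an Itô equation with first-order noise. Quastel, Ramírez and Virág [7] construct global $L^1$ solutions of the planar Wick heat equation. Li, Song, Wei and Zhang [8] do so for a pinning equation that has no $L^p$ solution for $p>1$. In [7, 8] the noise is a potential, and the proofs use positive Feynman–Kac martingales.
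- **Finite systems.** Linear Skorokhod systems were studied in [9, 10]. In [9], real eigenvalues of a constant diffusion matrix yield a true process for sufficiently smooth data.

I know of no general theorem giving random-variable solutions of (1) with non-commuting noise operators of full order. Theorems 1–3 provide one. Theorem 4 strengthens the theorem of [1] under its own hypotheses.

## 2. Results

Let $\mathfrak B$ be the Banach space of weakly measurable, essentially bounded maps $B:(0,T)\to L(V,V')$. For $\nu>0$ and $K\ge0$, let $\mathcal C_{\nu,K}$ be the closed convex set of $B\in\mathfrak B$ such that
$$\langle B(t)v,v\rangle\le-\nu\|v\|_V^2+K\|v\|_H^2\quad\text{for a.e. }t\text{ and all }v\in V.$$
The union $\mathcal C$ of these sets is open and convex. Its elements are called *coercive*. Write $M(x)=\sum_kx_kM_k$ and $x^N=(x_1,\dots,x_N)$.

Theorems 1–3 and the Corollary assume:

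- **(H1)** $A\in\mathcal C$.
- **(H2)** Each $M_k\in\mathfrak B$ is symmetric: $\langle M_k(t)v,v'\rangle=\langle M_k(t)v',v\rangle$.
- **(H3)** The series $M(\xi)$ converges almost surely in $\mathfrak B$.

No smallness or commutativity is assumed. Condition (H3) holds, for example, if $\sum_k\|M_k\|_{\mathfrak B}<\infty$.

**Definition.** An *integrable solution* of (1) is an element $u\in L^1(\Omega;\mathcal V)$ such that, for every $n$, every $\varphi=\varphi(\xi^n)$ of class $C_b^1$, and a.e. $t$,
$$\mathbb E[u(t)\varphi]=\mathbb E[u^0\varphi]+\int_0^t\Big(A\,\mathbb E[u\varphi]+\mathbb E[f\varphi]+\sum_{k\le n}M_k\,\mathbb E[u\,\partial_k\varphi]\Big)ds.\tag{3}$$
This is (1) with the $L^1$ Skorokhod integral of [7].

Call $(\nu,K)$ *admissible* if $A$ is an interior point of $\mathcal C_{\nu,K}$. Such pairs exist by (H1). For an admissible pair, define
$$d=\inf\{|h|:\ h\in\ell^2,\ A+\tfrac12M(\xi-h)\in\mathcal C_{\nu,K}\},\qquad w=e^{-d^2/2},$$
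and write $L^2_w(X)=L^2(\Omega,w\,d\mathbb P;X)$.

**Theorem 1 (well-posedness).** *We have $0<w\le1$ a.s. and $\mathbb E w^{-1}<\infty$. Hence $L^2(\Omega;X)\subset L^2_w(X)\subset L^1(\Omega;X)$.*

*For all $u^0\in L^2_w(H)$ and $f\in L^2_w(\mathcal V')$, equation (1) has exactly one integrable solution. For a.e. $t$,*
$$\mathbb E\,w\Big(\|u(t)\|_H^2+\nu\int_0^t\|u\|_V^2ds\Big)\le e^{2Kt}\,\mathbb E\,w\Big(\|u^0\|_H^2+\frac1\nu\int_0^t\|f\|_{V'}^2ds\Big).\tag{4}$$
*The coefficients $u_\alpha=\mathbb E[u\xi_\alpha]$ exist and solve (2), so $u$ represents the chaos solution.*

Since data and solution lie in the same space of random variables, ordinary (non-Wick) nonlinearities can be added.

**Corollary.** *Let $F:(0,T)\times\Omega\times H\to V'$ be measurable and uniformly Lipschitz in its last variable, with $F(\cdot,\cdot,0)\in L^2_w(\mathcal V')$. For each $u^0\in L^2_w(H)$, equation (1) with $f=F(t,\omega,u(t))$ has exactly one integrable solution in $L_w^2(\mathcal V)$.*

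The integrability of $u$ is governed by the Cameron–Martin distance to loss of coercivity:
$$R=\sup\{r\ge0:\ A+M(h)\in\mathcal C\text{ whenever }|h|\le r\}\in(0,\infty].$$
For $c>0$, put $\Psi_c(s)=s\exp\big(c\sqrt{2\log^+s}\big)$.

**Theorem 2 (sharp integrability).**

*(a) If $u^0\in L^2(\Omega;H)$ and $f\in L^2(\Omega;\mathcal V')$, then $\mathbb E\Psi_c(\|u\|_{\mathcal V})<\infty$ for every $c<R$.*

*(b) Suppose that $A$ is symmetric and that $A$ and all $M_k$ are independent of $t$. For every $c>R$ there is a deterministic $f\in\mathcal V'$ for which the solution with $u^0=0$ has $\mathbb E\Psi_c(\|u\|_{\mathcal V})=\infty$. In particular, that solution lies in no $L^p(\Omega;\mathcal V)$ with $p>1$.*

Let $\mathsf U(B;a,g)$ denote the solution of the deterministic problem $U'=BU+g$, $U(0)=a$, in the complexified spaces when necessary.

**Theorem 3 (pathwise formula).** *Let $u^0$ and $f$ be deterministic, and let $Y$ be an independent copy of $\xi$. Almost surely there exist $h\in\ell^2$ with $A+M(\xi-h)\in\mathcal C$, and for every such $h$,*
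$$u=e^{|h|^2/2}\,\mathbb E_Y\Big[e^{-ih\cdot Y}\,\mathsf U\big(A+M(\xi-h)+iM(Y);u^0,f\big)\Big].\tag{5}$$
*Moreover, $u\in L^1(\Omega;\mathcal X)$. In particular, $u$ has continuous paths in $H$.*

**Example.** On a bounded open set $O$ with Dirichlet conditions, consider
$$\partial_tu=\nabla\cdot\big((a+g)\diamond\nabla u\big)+f.$$
Let $a$ be bounded, measurable and uniformly elliptic. Let $g$ be any centered Gaussian field of symmetric matrices with continuous paths on $[0,T]\times\overline O$. Its expansion $g=\sum\xi_k\sigma_k$ converges uniformly almost surely [11], so (H1)–(H3) hold. The equation therefore has a global integrable solution, although $a+g$ may fail to be elliptic with high probability.

If $a$ and $g$ are scalar, continuous on $\overline O$ and independent of $t$, the sharp constant is
$$R=\inf_x\frac{a(x)}{\sqrt{\operatorname{Var}g(x)}}.$$

The last theorem does not assume (H1)–(H3).

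**Theorem 4 (general operators).** *Assume (A), (M) and $\sum_k\rho_k^2C_k^2<\infty$. Consider the statements:*

*(i) The operator $I-\sum_kz_k\rho_kB_k$ is invertible on the complexification of $\mathcal V$ for every $z$ in the closed unit ball of $\ell^2(\mathbb C)$.*

*(ii) The solution map of (2) is bounded from $\mathcal L_\rho(H)\times\mathcal L_\rho(\mathcal V')$ to $\mathcal L_\rho(\mathcal V)$.*

*Then (i) implies (ii). If $\sum_k\rho_k^2\|M_k\|_{\mathcal V\to\mathcal V'}^2<\infty$, the two statements are equivalent.*

Condition (i) holds in the elementary case $\sum\rho_k^2C_k^2<1$. For data with arbitrary weights $\tilde\rho$, the choice $\rho_k=\min\{\tilde\rho_k,(2k(1+C_k))^{-1}\}$ therefore recovers the theorem of [1] without its summability assumption. The new part of Theorem 4 is the exact criterion, which requires no smallness.

**Scope.** Section 7 shows that (H2) cannot be dropped and that convergence in (H3) cannot be weakened to boundedness. Hypothesis (H3) excludes noise that is white in time, and Theorems 1–3 do not contain the results of [7, 8]. The endpoint $c=R$ is not decided here.

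## 3. Preliminaries and the weight

We use three standard facts.

**Lions' theorem** [12]. Suppose that $B$ is bounded, possibly complex, and that $\operatorname{Re}\langle Bv,v\rangle\le-\nu\|v\|_V^2+K\|v\|_H^2$. Then $\mathsf U(B;a,g)\in\mathcal W\subset\mathcal X$ exists uniquely, and
$$\|\mathsf U(B;a,g)\|_{\mathcal X}\le C(\nu,K,T)\,(\|a\|_H+\|g\|_{\mathcal V'}).\tag{6}$$
The solution map is the inverse of $U\mapsto(U(0),U'-BU)$, so it depends holomorphically on $B$. By (H2), adding $iM(y)$ with $y$ real does not change the constants $\nu,K$.

**Gaussian isoperimetry** (Borell, Sudakov–Tsirelson; see [11]). If $E\subset\mathbb R^n$ is closed and $\mathbb P(\xi^n\in E)\ge\mathbb P(\xi_1\le b)$, then
$$\mathbb P(\operatorname{dist}(\xi^n,E)>s)\le\mathbb P(\xi_1>b+s)\qquad(s\ge0).$$

**Gaussian series** [11]. An almost surely convergent Gaussian series in a Banach space converges in $L^2$. Hence
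$$\kappa_m:=\sup_{N>m}\Big(\mathbb E\Big\|\sum_{m<k\le N}\xi_kM_k\Big\|_{\mathfrak B}^2\Big)^{1/2}\longrightarrow0.$$

For $h\in\ell^2$, the sum $\sum_{m<k\le N}h_kM_k$ equals $\mathbb E[(h\cdot\xi)\sum_{m<k\le N}\xi_kM_k]$, so its norm is at most $\kappa_m|h|$. Thus $M:\ell^2\to\mathfrak B$ is well defined and compact.

For an admissible pair, define $R_{\nu,K}>0$ as we defined $R$, with $\mathcal C_{\nu,K}$ in place of $\mathcal C$. If $r<R$, the compact set $\{A+M(h):|h|\le r\}$ is covered by the increasing open sets $\operatorname{int}\mathcal C_{1/j,j}$, so it lies in one of them. Therefore
$$\sup_{(\nu,K)\text{ admissible}}R_{\nu,K}=R.\tag{7}$$

Fix an admissible pair. The set $D=\{B\in\mathfrak B:A+B/2\in\mathcal C_{\nu,K}\}$ is closed and convex, and it contains a closed ball of some radius $\eta>0$ about $0$. Put
$$D_N=\{x\in\mathbb R^N:M(x)\in D\},\qquad d_N=\operatorname{dist}(\cdot,D_N),\qquad w_N=e^{-d_N^2/2}.$$
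We regard functions on $\mathbb R^N$ as random variables by evaluating them at $\xi^N$.

**Lemma 5.** *Almost surely $d_N\to d<\infty$. For $0<c<R_{\nu,K}$,*
$$\sup_N\mathbb E\,e^{d_N^2/2+2cd_N}<\infty,\qquad \mathbb E\,e^{d^2/2+2cd}<\infty.\tag{8}$$
*Consequently, $w_N^{-1/2}\to w^{-1/2}$ in $L^2(\Omega)$.*

*Proof.* Fix a realization $x$ for which $M(x)$ converges. Choose $m$ with $\|M(x-x^m)\|<\eta$. Then $d\le|x^m|<\infty$.

Suppose $M(x-h)\in D$, and set $h_\theta=(1-\theta)h+\theta x^m$ for $0<\theta<1$. By convexity, $M(x-h_\theta)$ is interior to $D$. Hence $x^N-h_\theta^N\in D_N$ for large $N$, and $\limsup d_N\le|h_\theta|$. Letting $\theta\to0$ and taking the infimum over $h$ gives $\limsup d_N\le d$.

Conversely, choose $h_{(N)}\in\mathbb R^N$ with $x^N-h_{(N)}\in D_N$ and $|h_{(N)}|=d_N$. Pass to a subsequence that realizes $\liminf d_N$ and converges weakly to some $h$. Compactness of $M$ gives $M(x-h)\in D$. Thus $d\le|h|\le\liminf d_N$.

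To prove (8), choose $b>2c$ and $\theta\in(0,1)$ with $b/\theta<2R_{\nu,K}$. For $N>m$, let
$$E_N=\Big\{x''\in\mathbb R^{N-m}:\ \Big\|\sum_{m<k\le N}x''_kM_k\Big\|\le(1-\theta)\eta\Big\}.$$
Since $\kappa_m\to0$, Chebyshev's inequality provides a deterministic $m$ such that every $E_N$ has Gaussian measure at least $\mathbb P(\xi_1\le b)$. By convexity of $D$,
$$\{x'\in\mathbb R^m:|x'|\le b\}\times E_N\subset D_N.$$
Hence $d_N^2\le r_1^2+r_2^2$, where
$$r_1=(|\xi^m|-b)^+,\qquad r_2=\operatorname{dist}\big((\xi_{m+1},\dots,\xi_N),E_N\big).$$
These variables are independent. By isoperimetry, $r_2$ is stochastically dominated by $(|\xi_1|-b)^+$. The first expectation in (8) is therefore at most $I_mI_1$, where
$$I_j=\mathbb E\exp\Big(\tfrac12\big((|\xi^j|-b)^+\big)^2+2c(|\xi^j|-b)^+\Big).$$
In polar coordinates, the integrand of $I_j$ for $r>b$ is a constant times $r^{j-1}e^{-(b-2c)r}$. So $I_j<\infty$. For $N\le m$, the expectation is at most $I_N$.

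Fatou's lemma gives the second bound in (8). The first bound makes $(w_N^{-1})$ uniformly integrable, which proves the last assertion. ∎

The inclusion $L^2_w(X)\subset L^1(\Omega;X)$ now follows from the Cauchy–Schwarz inequality. We need a refinement.

**Lemma 6.** *Let $Z\ge0$ be a random variable.*

*(a) If $\mathbb E wZ^2<\infty$, then $\mathbb E\Psi_c(Z)<\infty$ for $0<c<R_{\nu,K}$.*

*(b) If $\mathbb E\Psi_c(Z)<\infty$ for some $c>0$, then $\mathbb E[Ze^{b|\xi^n|}]<\infty$ for all $n$ and $0\le b<c$.*

*Proof.* Put $\ell=\sqrt{2\log^+Z}$.

(a) If $\ell>d+2c$, then $\Psi_c(Z)=Z^2e^{-\ell(\ell-2c)/2}\le wZ^2$. Otherwise $\Psi_c(Z)\le e^{2c^2}Ze^{cd}$. By (8),
$$\mathbb E[Ze^{cd}]\le(\mathbb E wZ^2)^{1/2}\big(\mathbb E e^{d^2/2+2cd}\big)^{1/2}<\infty.$$

(b) Put $r=|\xi^n|$. Separating the cases $br\le c\ell$ and $br>c\ell$ gives
$$Ze^{br}\le\Psi_c(Z)+\exp\Big(\frac{b^2r^2}{2c^2}+br\Big).$$
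The right side is integrable because $b<c$. ∎

## 4. Proof of Theorem 1 and the Corollary

Let $\gamma_N$ be the standard Gaussian density on $\mathbb R^N$, and write $\hat p(y)=\int e^{iy\cdot x}p(x)\,dx$.

After multiplication by $\gamma_N$, Wick multiplication by $\xi_k$ becomes $-\partial_k$. The noise term is thus a symmetric first-order system in the Gaussian variables. We apply to it the classical method of exponentially weighted energy estimates, in the tradition of Friedrichs, Agmon and Davies. Our choice of weight makes the estimate independent of $N$.

**Step 1: uniqueness.** For $y\in\mathbb R^N$, test (3) with $e^{iy\cdot\xi^N}$. Lions' theorem gives
$$\mathbb E[ue^{iy\cdot\xi^N}]=\mathsf U\big(A+iM(y);\ \mathbb E[u^0e^{iy\cdot\xi^N}],\ \mathbb E[fe^{iy\cdot\xi^N}]\big).\tag{9}$$
By injectivity of the Fourier transform, this determines $\mathbb E[u\mid\xi^N]$ for every $N$. It therefore determines $u$.

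**Step 2: finitely many variables.** Call the data *simple* if they are finite sums of terms $\chi(\xi^n)a$. Here $a$ is a deterministic element of $H$ or $\mathcal V'$, and $\chi$ is smooth and bounded together with all its derivatives.

Take simple data and $N\ge n$. Then $p_0=\gamma_Nu^0$ and $g=\gamma_Nf$ are Schwartz functions. Define $p$ by
$$\hat p(y)=\mathsf U\big(A+iM(y);\hat p_0(y),\hat g(y)\big).\tag{10}$$
By (6) and the equation itself, $\hat p$ is continuous and rapidly decreasing with values in the complexification of $\mathcal W$. Also $\hat p(-y)=\overline{\hat p(y)}$. Hence $p$ is real, belongs to $H^1(\mathbb R^N;\mathcal W)$, and satisfies
$$\partial_tp=Ap-\sum_{k\le N}M_k\partial_kp+g,\qquad p(0)=p_0.\tag{11}$$

**Step 3: the weighted estimate.** Let $\pi$ be the nearest-point projection onto $D_N$, and set
$$\phi(x)=\tfrac14\big(|x|^2-d_N(x)^2\big).$$
Then $\phi\in C^1$ and $\nabla\phi=\pi/2$. Since $0\in D_N$, we have $(x-\pi(x))\cdot\pi(x)\ge0$, which gives $|\nabla\phi|^2\le\phi$.

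It follows that $\phi_j=\min(\phi,j)$ is bounded and Lipschitz. Its gradient is almost everywhere either $\pi/2$ or $0$. Therefore
$$A+M(\nabla\phi_j(x))\in\mathcal C_{\nu,K}\quad\text{for a.e. }x.\tag{12}$$

For a.e. $x$, we have $\|p(t,x)\|_H^2=\|p_0(x)\|_H^2+2\int_0^t\langle\partial_sp,p\rangle\,ds$. Multiply by $e^{2\phi_j}$, integrate in $x$, and insert (11). By symmetry,
$$2\langle M_k\partial_kp,p\rangle=\partial_k\langle M_kp,p\rangle.$$
The function $x\mapsto\int_0^t\langle M_kp,p\rangle\,ds$ lies in $W^{1,1}(\mathbb R^N)$, and $e^{2\phi_j}\in W^{1,\infty}(\mathbb R^N)$. We may therefore integrate by parts. With $E(t)=\int\|p(t)\|_H^2e^{2\phi_j}dx$, the result is
$$E(t)=E(0)+2\int_0^t\!\!\int\Big(\big\langle(A+M(\nabla\phi_j))p,p\big\rangle+\langle g,p\rangle\Big)e^{2\phi_j}\,dx\,ds.$$
Use (12), the inequality $2\langle g,p\rangle\le\nu\|p\|_V^2+\nu^{-1}\|g\|_{V'}^2$, and Gronwall's lemma. They give
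$$E(t)+\nu\int_0^t\!\!\int\|p\|_V^2e^{2\phi_j}\le e^{2Kt}\Big(E(0)+\frac1\nu\int_0^t\!\!\int\|g\|_{V'}^2e^{2\phi_j}\Big).$$

Let $j\to\infty$ by monotone convergence, and observe that
$$\gamma_N^2e^{2\phi}=(2\pi)^{-N/2}\gamma_Nw_N.$$
Thus $u_N=p/\gamma_N$ satisfies (4) with $w_N$ in place of $w$. By Lemma 5, $u_N\in L^1(\Omega;\mathcal V)$.

Integrating (11) against $\varphi\in C_c^1(\mathbb R^N)$ gives (3) for $u_N$. A cutoff extends this to all $\varphi\in C_b^1(\mathbb R^N)$.

**Step 4: passage to the limit.** The sequence $v_N=w_N^{1/2}u_N$ is bounded in $L^2(\Omega;\mathcal V)$. Pass to a subsequence with weak limit $v$, and put $u=w^{-1/2}v$. For every bounded random variable $\psi$, Lemma 5 gives
$$\mathbb E[u_N\psi]=\mathbb E[v_Nw_N^{-1/2}\psi]\rightharpoonup\mathbb E[u\psi]\quad\text{in }\mathcal V.$$
Hence $u$ satisfies (3).

To obtain (4), integrate the estimate for $u_N$ against an arbitrary bounded nonnegative function of $t$. The left side is weakly lower semicontinuous in $v_N$. The right side converges by dominated convergence.

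Simple data are dense in the unweighted $L^2$ spaces, which are dense in the $L^2_w$ spaces. By linearity and (4), the solutions for approximating data converge in $L^2_w(\mathcal V)$, and hence in $L^1(\Omega;\mathcal V)$. Both (3) and (4) pass to the limit.

**Step 5: chaos coefficients.** By Lemma 6, the norms of $u$, $u^0$ and $f$ remain integrable after multiplication by any polynomial in $\xi^n$. A cutoff therefore allows $\varphi=\xi_\alpha$ in (3). Since $\partial_k\xi_\alpha=\sqrt{\alpha_k}\,\xi_{\alpha-\varepsilon_k}$, this gives (2). ∎

*Proof of the Corollary.* For $v\in L^2(0,T;L^2_w(H))$, let $\mathcal Tv$ solve (1) with $f=F(\cdot,\cdot,v)$. If $L$ is the Lipschitz constant, (4) gives
$$\mathbb E w\|(\mathcal Tv-\mathcal T\tilde v)(t)\|_H^2\le\frac{e^{2KT}L^2}{\nu}\int_0^t\mathbb E w\|v-\tilde v\|_H^2\,ds.$$
Some power of $\mathcal T$ is therefore a contraction. The unique fixed point lies in $L^2_w(\mathcal V)$ by Theorem 1. ∎

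## 5. Proofs of Theorems 2 and 3

*Proof of Theorem 2(a).* Given $c<R$, use (7) to choose an admissible pair with $c<R_{\nu,K}$. Square-integrable data belong to the corresponding $L^2_w$ spaces. By uniqueness, $u$ does not depend on the pair. Now apply Theorem 1 and Lemma 6(a). ∎

*Proof of Theorem 2(b).* Suppose that $\mathbb E\Psi_c(\|u\|_{\mathcal V})<\infty$ for $u^0=0$ and every deterministic $f$. We show that $R\ge c$.

Fix a finitely supported $h$ with $0<|h|<c$, and put $B=GM(h)$. By Lemma 6(b),
$$U_\zeta=\mathbb E\big[u\exp(\zeta h\cdot\xi-\zeta^2|h|^2/2)\big]$$
is holomorphic for $|\zeta|<c/|h|$. The same lemma and a cutoff allow this exponential as a test function in (3). We obtain $U_\zeta=Gf+\zeta BU_\zeta$, so the Taylor coefficients of $U_\zeta$ are $B^nGf$.

Fix $1<\tau<c/|h|$. Cauchy's estimates and the uniform boundedness principle give $\|B^nG\|\le C\tau^{-n}$. Since $B^{n+1}=B^nGM(h)$, the operators $I-sB$ have uniformly bounded inverses for $0\le s\le1$.

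Put $A_s=A+sM(h)$. If $U\in\mathcal W$ and $U(0)=0$, then $(I-sB)U=G(U'-A_sU)$. Hence
$$\|U\|_{\mathcal V}\le C_1\|U'-A_sU\|_{\mathcal V'}\qquad(0\le s\le1).$$
Take $U(t)=\beta(t)v$, with $\beta(t)=e^{\lambda t}-1$. Then $U'-A_sU=\beta(\lambda-A_s)v+\lambda v$, so
$$\|v\|_V\le C_1\|(\lambda-A_s)v\|_{V'}+\frac{C_1\lambda\sqrt T}{\|\beta\|_{L^2(0,T)}}\|v\|_{V'}.$$
Fix $\lambda\ge K$ so large that the last term is at most $\frac12\|v\|_V$.

Let $P_s$ be the bounded self-adjoint operator on $V$ that represents the form $\langle(\lambda-A_s)\cdot,\cdot\rangle$. We have shown that $\|P_sv\|_V\ge\|v\|_V/(2C_1)$. The bottom of the spectrum of $P_s$ is continuous in $s$, positive at $s=0$, and never zero. It is therefore positive at $s=1$, which means that $A+M(h)\in\mathcal C$.

The set $\{h\in\ell^2:A+M(h)\in\mathcal C\}$ is open and convex, and it contains a dense subset of the open ball of radius $c$. It therefore contains that ball. Thus $R\ge c$. ∎

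*Proof of Theorem 3.* Put $F(z)=\mathsf U(A+M(z);u^0,f)$. This function is holomorphic on the tube over the open convex set $\{a\in\mathbb R^N:A+M(a)\in\mathcal C\}$, which contains $0$. By (6), it is bounded in $\mathcal X$ when $\operatorname{Re}z$ ranges over a compact subset of that set.

For deterministic data, (10) reads $\hat p(y)=e^{-|y|^2/2}F(iy)$. Fourier inversion gives
$$u_N(x)=(2\pi)^{-N/2}\int_{\mathbb R^N}e^{(z-x)\cdot(z-x)/2}F(z)\Big|_{z=iy}\,dy,$$
where the dot product is bilinear. This is a form of the inverse Hermite transform [13].

The integrand has Gaussian decay in $y$. By Cauchy's theorem, we may move the contour to $z=x-h+iy$ whenever $h\in\mathbb R^N$ and $A+M(x-h)\in\mathcal C$. This yields
$$u_N(x)=e^{|h|^2/2}\,\mathbb E_Y\big[e^{-ih\cdot Y^N}F(x-h+iY^N)\big].\tag{13}$$

Now let $x$ be an infinite sequence for which $M(x)$ converges. Take any $h\in\ell^2$ with $A+M(x-h)\in\mathcal C$; for example, $h=x^m$ works for large $m$. For large $N$, the operators $A+M(x^N-h^N)$ are coercive with common constants. By (6), (H3) and dominated convergence in (13), $u_N(x^N)$ converges in $\mathcal X$ to the right side of (5).

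Comparing (9) and (10) shows that $u_N=\mathbb E[u\mid\xi^N]$. This converges to $u$ in $\mathcal V$ almost surely, which proves (5).

Finally, (5) and (6) give
$$\|u\|_{\mathcal X}\le Ce^{\tilde d^{\,2}/2}\big(\|u^0\|_H+\|f\|_{\mathcal V'}\big),$$
where $\tilde d$ is the variable $d$ for the operators $2M_k$. Lemma 5, applied to those operators, shows that the right side is integrable. ∎

## 6. Proof of Theorem 4

We work over $\mathbb C$. The vectors $b_\alpha=\sqrt{|\alpha|!}\,\rho^{-\alpha}\xi_\alpha$ form an orthonormal basis of $\mathcal L_\rho(\mathbb C)$. Let $S_k$ be Wick multiplication by $\xi_k/\rho_k$. Then
$$S_kb_\alpha=\sqrt{\frac{\alpha_k+1}{|\alpha|+1}}\;b_{\alpha+\varepsilon_k}.$$
These commuting operators are the Drury–Arveson shifts [14]. They satisfy
$$\sum_kS_kS_k^*\le I,\qquad\|S^\alpha\|^2=\|S^\alpha b_0\|^2=\frac{\alpha!}{|\alpha|!}.\tag{14}$$
The first relation follows from $S_kS_k^*b_\alpha=(\alpha_k/|\alpha|)b_\alpha$ for $\alpha\neq0$. The second follows from $\prod_k\binom{\alpha_k+\beta_k}{\alpha_k}\le\binom{|\alpha|+|\beta|}{|\alpha|}$.

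By (14), $\|\sum_kS_k\otimes T_k\|^2\le\sum_k\|T_k\|^2$ for any bounded operators $T_k$. Hence
$$\mathbf B=\sum_kS_k\otimes\rho_kB_k$$
converges in operator norm on $\mathcal L_\rho(\mathcal V)$. System (2) is the coefficientwise form of $(I-\mathbf B)u=G_0u^0+Gf$. It has exactly one formal solution, because it is triangular. Write $B(z)=\sum_kz_k\rho_kB_k$.

**(i) implies (ii).** It suffices to construct a bounded right inverse of $I-\mathbf B$.

The set $\{B(z):|z|\le1\}$ is norm compact. By (i), there are $\tau>1$ and $L$ such that $\|(I-B(z))^{-1}\|\le L$ for $|z|\le\tau$. Fix $N$ so large that the tail $\mathbf B''=\sum_{k>N}S_k\otimes\rho_kB_k$ has norm at most $1/(2L)$. Then
$$J(z)=(I-I\otimes B(z)-\mathbf B'')^{-1}$$
is holomorphic near the ball $\{z\in\mathbb C^N:|z|\le\tau\}$, and its norm on that ball is at most $2L$. Let $J_\alpha$ be its Taylor coefficients.

For $|\alpha|=n\ge1$, Cauchy's estimate with radii $\tau\sqrt{\alpha_k/n}$ gives
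$$\|J_\alpha\|\le2L\tau^{-n}(n^n/\alpha^\alpha)^{1/2}.$$
The multinomial law with $n$ trials and probabilities $\alpha_k/n$ has mode $\alpha$ and at most $(n+1)^N$ atoms. Hence $n!\,\alpha^\alpha/(\alpha!\,n^n)\ge(n+1)^{-N}$. Together with (14), this gives
$$\|S^\alpha\|\,\|J_\alpha\|\le2L(n+1)^{N/2}\tau^{-n}.$$
Therefore $\mathbf J=\sum_\alpha(S^\alpha\otimes I)J_\alpha$ converges absolutely.

The Taylor coefficients satisfy
$$(I-\mathbf B'')J_\alpha-\sum_{k\le N:\ \alpha_k>0}(I\otimes\rho_kB_k)J_{\alpha-\varepsilon_k}=\mathbf 1_{\{\alpha=0\}}I.$$
Multiply on the left by $S^\alpha\otimes I$, which commutes with $\mathbf B''$ and $I\otimes B_k$, and sum over $\alpha$. The result is $(I-\mathbf B)\mathbf J=I$.

**(ii) implies (i).** Under the additional assumption, $\mathbf M=\sum_kS_k\otimes\rho_kM_k$ is bounded from $\mathcal L_\rho(\mathcal V)$ to $\mathcal L_\rho(\mathcal V')$. Given $y\in\mathcal L_\rho(\mathcal V)$, let $u$ be the solution with data $(0,\mathbf My)$. Then $(I-\mathbf B)(u+y)=y$.

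Thus $I-\mathbf B$ is surjective, and it is injective by triangularity. Consequently, $I-\tau\mathbf B$ is invertible for some $\tau>1$. The component of degree $n$ of $(I-\tau\mathbf B)^{-1}(b_0\otimes v)$ is $\tau^n\mathbf B^n(b_0\otimes v)$. Hence
$$\|\mathbf B^n(b_0\otimes v)\|\le C\tau^{-n}\|v\|.$$

Write $\mathbf B^n(b_0\otimes v)=\sum_{|\alpha|=n}S^\alpha b_0\otimes v_\alpha$. For finitely supported $z$, we have $B(z)^nv=\sum_{|\alpha|=n}z^\alpha v_\alpha$. By the Cauchy–Schwarz inequality, (14) and the multinomial theorem,
$$\|B(z)^nv\|\le|z|^n\,\|\mathbf B^n(b_0\otimes v)\|.$$
This extends to all $z\in\ell^2(\mathbb C)$ by continuity. For $|z|\le1$, the spectral radius of $B(z)$ is therefore at most $1/\tau<1$. This proves (i). ∎

## 7. Sharpness of the hypotheses

**Symmetry cannot be dropped.** This example comes from [2]. On the circle, take
$$\partial_tu=u_{xx}+u_x\diamond\xi_1,$$
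with initial Fourier coefficients $e^{-|n|}$. Testing (3) with $e^{iy\xi_1}$ shows that the Fourier coefficients of any integrable solution are
$$e^{-|n|}\exp(-n^2t+int\xi_1+n^2t^2/2).$$
They are unbounded in $n$ when $t>2$. So no integrable solution exists for $T>2$.

**Convergence in (H3) cannot be replaced by boundedness.** The same example will show that the sufficient condition $\sum\|M_k\|<\infty$ cannot be weakened to $\|M_k\|=O(1/k)$.

**Proposition 7.** *For every $T>0$ there are time-independent symmetric operators satisfying (H1) and (H2), with*
$$\|M_k\|_{\mathfrak B}=O(1/k),\qquad\sup_N\|M(\xi^N)\|_{\mathfrak B}<\infty\quad\text{a.s.},$$
*and a deterministic $u^0\in H$ for which (1) with $f=0$ has no integrable solution.*

*Proof.* Let $e_0,\dots,e_3$ be the standard basis of $\mathbb R^4$. Put $\Gamma_l=e_0e_l^{\mathsf T}+e_le_0^{\mathsf T}$ for $l=1,2,3$. For $y\in\mathbb R^3$,
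$$\big(e^{i\tau\sum_ly_l\Gamma_l}e_0,e_0\big)=\cos(\tau|y|).$$
Let $q_\tau$ be the real Schwartz function on $\mathbb R^3$ whose Fourier transform is $e^{-|y|^2/2}\cos(\tau|y|)$. Then
$$\int q_\tau=1,\qquad q_\tau(0)=(2\pi)^{-3/2}(1-\tau^2)e^{-\tau^2/2}.$$
For $\tau>1$, the function takes negative values, so $\|q_\tau\|_{L^1}>1$. This norm is lower semicontinuous in $\tau$ by Fatou's lemma. Hence there is $\mu>0$ such that $\|q_\tau\|_{L^1}\ge e^\mu$ for $2\le\tau\le3$. Choose $\sigma>0$ with $3/\sigma<\min(\mu,T)$.

With $n$ ranging over the powers of two, set
$$H=\bigoplus_n(\mathbb R^4)^{\otimes n},\qquad\|v\|_V^2=\sum_nn|v_n|^2,\qquad(Av)_n=-nv_n.$$
Assign $3n$ noise operators to block $n$. Each acts as some $\sigma\Gamma_l$ on one tensor factor of that block and vanishes on the other blocks. Enumerate the operators block by block.

An operator of block $n$ has index $k<6n$ and norm $\sigma/n\le6\sigma/k$. Moreover,
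$$\sup_N\|M(\xi^N)\|\le\sigma\sup_n\frac1n\sum_{k\in\text{block }n}|\xi_k|<\infty\quad\text{a.s.},$$
by the strong law of large numbers.

Take $u^0=\sum_nn^{-1}e_0^{\otimes n}$, and suppose that an integrable solution exists. Put $Z_n(t)=(u(t),e_0^{\otimes n})_H$. For $y=(y^{(1)},\dots,y^{(n)})\in(\mathbb R^3)^n$ supported on block $n$, identity (9), which does not use (H3), gives
$$\mathbb E[Z_n(t)e^{iy\cdot\xi}]=n^{-1}e^{-nt}\prod_{j=1}^n\hat q_{\sigma t}(y^{(j)}).$$
For a.e. $t$ this holds for all rational $y$, and hence for all $y$ by continuity.

Thus the conditional expectation of $Z_n(t)$ given the Gaussian variables of block $n$, multiplied by $\gamma_{3n}$, equals $n^{-1}e^{-nt}q_{\sigma t}^{\otimes n}$. For a.e. $t\in[2/\sigma,3/\sigma]$ and every $n$, we conclude that
$$\mathbb E\|u(t)\|_H\ge n^{-1}e^{-nt}\|q_{\sigma t}\|_{L^1}^n\ge n^{-1}e^{n(\mu-3/\sigma)}.$$
The right side tends to infinity with $n$. This contradicts $u\in L^1(\Omega;\mathcal V)$. ∎
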